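\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}_{\infty}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\RG}{{\bf R}\Gamma}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[2]{\vspace{2ex}\par #1. {\it #2}.}
\newenvironment{st}[1]{\vspace{2ex}\par{\sc #1}. \it}{\par\vspace{2ex}}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\eop}{\ $\square$\par\vspace{1ex}}
\begin{document}

\begin{center}
{\large\bf Zograf's infinite product, arithmetic Schottky groups\\
and transcendence of Ruelle zeta values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Abstract}

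For arithmetic Schottky groups over global function fields, we evaluate the infinite
products of Zograf and McIntyre--Takhtajan up to algebraic factors. In particular, we
determine the constant $c(\Gamma)$ in Ichikawa's rationality formula for Ruelle zeta
values: it is a power of a single number, an analog of Glaisher's constant which depends
only on the ground field and its place at infinity. As an application, we prove that
$c(\Gamma)$ and the characteristic $p$ Ruelle $L$-values at all positive integers are
transcendental.

\sect{1. Introduction}

For a Schottky group $\Gamma$ of rank $g>1$ and a positive integer $k$, put
$$
F_k(\Gamma)=\prod_{\{\gamma\}}\prod_{j=0}^{\infty}\left(1-q_\gamma^{k+j}\right),\qquad
Z_\Gamma(k)=\prod_{\{\gamma\}}\left(1-q_\gamma^{k}\right)^{-1},
$$
where $\{\gamma\}$ runs over the primitive conjugacy classes and $q_\gamma$ is the
multiplier. Over $\mathbb C$, the $F_k$ appear in the holomorphic factorization of
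determinants of Laplacians [Z, MT], and Ichikawa [I1, I2] identified them with the
Riemann--Roch isomorphism. When the uniformized curve is defined over a field $K$, he
deduced that, up to $K^\times$ and elementary factors in the multipliers of two generators,
$$
Z_\Gamma(k)\ \sim\ \frac{\Omega_{k+1}}{\Omega_k}\cdot c(\Gamma)^{12k}\quad(k>1),\qquad
c(\Gamma):=\frac{F_1(\Gamma)}{\Omega_1}.
$$
Here $\Omega_k$ is the period of the regular $k$-forms. For real $\Gamma$, the left hand
side is a value of the Ruelle zeta function, and the formula is an analog of Deligne's
conjecture on $L$-values. It leaves two questions, the first of which is pointed out in
the introduction of [I1]:
\begin{itemize}
\item What is $c(\Gamma)$, and is it transcendental?
\item Are the zeta values transcendental?
\end{itemize}
In genus one, $c(\Gamma)^{-12}$ is an algebraic multiple of the Tate parameter. The first
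question is then the Mahler--Manin problem, solved in [BDGP] over number fields and by
Voloch [V] over function fields. We know of no earlier answer in higher genus.

This paper answers both questions for arithmetic Schottky groups in characteristic $p$.
Let $F$ be a global function field with constant field $\FF_q$, let $\infty$ be a place
of $F$, and let $A$ be the ring of functions regular outside $\infty$. Let $\CC$ be the
completed algebraic closure of $F_\infty$, and $\Fb\subset\CC$ the algebraic closure of
$F$. Take a maximal $A$-order $O_B$ in a quaternion division algebra $B$ over $F$ which
is split at $\infty$, and fix an embedding $B\subset M_2(F_\infty\cap\Fb)$. An
{\it arithmetic Schottky group} is a torsion-free subgroup $\Gamma$ of finite index in the
group of elements of $O_B$ of reduced norm one. It need not be a congruence subgroup. The
curve uniformized by $\Gamma$ is defined over $\Fb$, and the above products converge in
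$\CC$ for all $k\geq1$. Write $x\sim y$ if $x/y\in\Fb^\times$, and put $d_k=6k^2-6k+1$.

\begin{st}{Theorem 1.1 {\rm (see Theorem 4.3 and Corollary 4.4)}}
There is $G\in\CC^\times$, depending only on $(F,\infty)$, such that for every arithmetic
Schottky group $\Gamma$ of rank $g$ and every $k\geq1$,
$$
F_k(\Gamma)\sim\Omega_k\cdot G^{(g-1)d_k/3},\qquad
c(\Gamma)\sim F_1(\Gamma)\sim G^{(g-1)/3}.
$$
For $A=\FF_q[\theta]$, one can take
$$
G=\prod_{i=1}^{\infty}\left(1-\theta^{1-q^i}\right)^{q^i}.
$$
\end{st}

Thus Zograf's product over all closed geodesics has a closed form, which up to an
algebraic factor depends on $\Gamma$ only through its rank. Our second result is:

\begin{st}{Theorem 1.2 {\rm (see Theorem 5.3)}}
For every arithmetic Schottky group $\Gamma$ and every $k\geq1$, the numbers $c(\Gamma)$,
$F_k(\Gamma)$ and $Z_\Gamma(k)$ are transcendental over $F$. So is
$$
L_\Gamma(k,U)=\prod_{\{\gamma\}}\det\left(1-U(\gamma)q_\gamma^k\right)^{-1}
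$$
for every nonzero finite dimensional representation $U$ of $\Gamma$ over
$\overline{\FF}_q$.
\end{st}

The proofs use the Frobenius map throughout. They say nothing about complex or
non-arithmetic Schottky groups, and they do not determine the algebraic factors.

The main idea is as follows. The tautological representation of $\Gamma$ lies in a family
parametrized by the curve ${\rm Spec}\,A$, and we twist the infinite products by this
family. We compare the resulting entire functions with period determinants of the
universal Drinfeld--Stuhler motive. The quotient has zeros and poles only along one
Frobenius orbit, with multiplicities given by the Riemann--Roch theorem, and so it is
known up to a constant. Evaluating it at three points gives two recursions, whose only
solution is the formula of Theorem 1.1. For Theorem 1.2, we show that $G$ is
multiplicatively independent of the periods $\Omega_k$ modulo $\Fb^\times$.

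We comment on related works. The proof of Proposition 5.2 shows that $G$ behaves as if
its order at a prime $\mathfrak p$ were $N\mathfrak p/(1-N\mathfrak p)$, that is, as
$\exp(-\zeta'(-1)/\zeta(-1))$. Hence Theorem 1.1 is parallel to the appearance of
$\zeta'_{\mathbb Q}(-1)$ in the Arakelov theory of modular curves and in their Selberg
zeta values [K, Fr]. The transfer operator of Section 2 is a rigid analytic form of
Ruelle's [R], and non-archimedean Eichler cohomology was studied by de Shalit [dS].
Deformation in a second copy of ${\rm Spec}\,A$ is an idea of Anderson [A], applied to
modular forms and $L$-values by B\"ockle [B] and Pellarin [Pe]. Riemann--Roch formulas
are derived from Frobenius in [PR]. In Section 5, we use Voloch's idea [V] of comparing
$p$-th powers in a global field and in its completion, together with an argument of
Borel--Dwork type [Dw]. The results of [I1] are not used in the proofs.

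\sect{2. Infinite products and Eichler cohomology}

2.1. {\it Notation}.
The group $Y=\CC^\times/\Fb^\times$ is a $\mathbb Q$-vector space. We write it additively
and denote by $[x]$ the class of $x$. A {\it model} of an object over $\CC$ is a descent
of it to $\Fb$. Let $\iota$ be a quasi-isomorphism between complexes whose cohomology
groups lie in degrees $0,1$ and have models. We put
$$
[\det\iota]=[\det H^1(\iota)]-[\det H^0(\iota)]\in Y.
$$
This class is additive in exact sequences defined over $\Fb$.

\sub{2.2}{Schottky uniformization}
Let $\Gamma$ be an arithmetic Schottky group of rank $g$, and put
$\HH=\PP^1(\CC)-\PP^1(F_\infty)$. Then $X=\Gamma\backslash\HH$ is a proper smooth curve
of genus $g>1$. Each $\gamma\neq1$ has eigenvalues $\epsilon_\gamma^{\pm1}$ with
$|\epsilon_\gamma|>1$, and $q_\gamma=\epsilon_\gamma^{-2}$. Only finitely many conjugacy
classes have $|\epsilon_\gamma|$ below a given bound.

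By [GP, I.4], there are free generators $\gamma_1,\dots,\gamma_g$, disjoint closed discs
$D_i\subset\PP^1$ $(i=\pm1,\dots,\pm g)$, and open discs $D_i^-\subset D_i$ of the same
radii, such that with $\gamma_{-i}=\gamma_i^{-1}$,
$$
\gamma_i(D_{-i})=E_i:=\PP^1-D_i^-.
$$
Put $E=\bigcap_iE_i$ and $C_i=D_i\cap E_i$. The translates of $E$ form an admissible
affinoid covering of $\HH$. Their nonempty pairwise intersections are the translates of
$C_1,\dots,C_g$, and their triple intersections are empty.

The line bundle $\cO(n)$ on $\PP^1$ is $SL_2$-equivariant, and so gives a line bundle
$\cO(n)$ on $X$. Multiplication by $dz$ identifies $\cO(-2)$ with the canonical bundle
$\omega_X$, and hence $\deg\cO(n)=n(1-g)$. For $n\geq0$, let $P_n=H^0(\PP^1,\cO(n))$ be
the space of polynomials of degree $\leq n$, with its obvious model.

Let $R$ be $\CC$ or the algebra of a smooth connected affinoid curve. Let $W$ be a finite
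projective $R$-module with an action of $\Gamma$, and $\mathcal W$ the associated bundle
on $X\times{\rm Sp}\,R$. Restriction from $\PP^1$ to $\HH$ defines the {\it Eichler map}
$$
\iota:\RG(\Gamma,P_n\otimes W)\longrightarrow
\RG(X\times{\rm Sp}\,R,\ \cO(n)\otimes\mathcal W).
$$

\sub{2.3}{Fredholm determinant}
We use the Fredholm theory of completely continuous operators [S, C].

\begin{st}{Proposition 2.1}
For $n\geq0$, there is a completely continuous operator $\cL$ on a Banach $R$-module $H$
with the following properties, where $\Phi=\det(1-\cL)\in R$.
\begin{itemize}
\item[{\rm(1)}] The cone of $\iota$ is the complex $1-\cL:H\to H$ in degrees $0,1$. If
$\Phi\neq0$, then $1-\cL$ is injective, and its cokernel has length ${\rm ord}_a\Phi$ at
each point $a$.
\item[{\rm(2)}] Assume that the eigenvalues of each $\gamma\neq1$ on the fiber $W_a$ have
absolute value $\leq|\epsilon_\gamma|$. Then
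$$
\Phi(a)=\prod_{\{\gamma\}}\prod_{j=0}^{\infty}
\det\left(1-W_a(\gamma)\epsilon_\gamma^{-n-2-2j}\right)\neq0,
$$
and hence the Eichler map of $W_a$ is a quasi-isomorphism.
\end{itemize}
\end{st}

\pf Put $\cE=\cO(n)\otimes W$ on $\PP^1$, and $P=P_n\otimes W$. The terms of the \v Cech
complex of the above covering are coinduced $\Gamma$-modules. Hence the target of $\iota$
is
$$
d:\cE(E)\to\bigoplus_{i=1}^g\cE(C_i),\qquad(ds)_i=s-\gamma_is,
$$
and its source is the subcomplex $P\to P^g$. Put $H_i=\cE(E_i)/P$ and
$H=\bigoplus_{i=\pm1}^{\pm g}H_i$. Since $H^1(\PP^1,\cO(n))=0$, the Mittag-Leffler
decomposition gives
$$
\cE(E)/P=H,\qquad\cE(C_i)/P=H_i\oplus\gamma_iH_{-i}.
$$
Define $(\cL s)_i=\sum_{l\neq-i}(\gamma_is_l)|_{E_i}$. This operator is completely
continuous because $D_{-i}$ is disjoint from the closed disc $D_l$. For $s=\sum_ls_l$,
$$
(ds)_i=(s-\cL s)_i-\gamma_i(s-\cL s)_{-i},
$$
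which identifies the cone.

Adding a summand on which $\cL$ is zero, we may assume that $H$ has an orthonormal basis.
Write $H=H'\oplus H''$, where $H'$ is finite free and the block of $\cL$ on $H''$ has
norm $<1$. Eliminating $H''$ reduces $1-\cL$ to an endomorphism of $H'$ whose determinant
is $\Phi$ times a unit. This proves (1).

For (2), we specialize at $a$. Amitsur's identity [Am] writes $\det(1-x\cL)$ as the
product of $\det(1-x^l\gamma\mid H_{i_1})$ over the primitive cyclically reduced words
$\gamma=\gamma_{i_1}\cdots\gamma_{i_l}$ up to rotation. It holds in every characteristic,
and passes coefficientwise to limits of operators of finite rank. Move the repulsive and
attractive fixed points of $\gamma$ to $0$ and $\infty$. Then $H_{i_1}$ is topologically
spanned by the $z^j\otimes W_a$ with $j>n$, on which $\gamma$ acts as
$\epsilon_\gamma^{n-2j}W_a(\gamma)$. By the assumption, the resulting product converges
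on $|x|\leq1$, and all its factors are $1$-units there.\eop

\sect{3. The motive of an arithmetic Schottky group}

3.1. {\it Functions on the coefficient curve}.
Let $S={\rm Spec}(A\otimes_{\FF_q}\Fb)$, and let $S^{\rm an}$ be the associated rigid
curve over $\CC$. Its points are the $\FF_q$-algebra homomorphisms $A\to\CC$. A point is
{\it algebraic} if it lies in $S(\Fb)$. Denote by $\theta_i$ the point
$x\mapsto x^{q^i}$, and put $\theta=\theta_0$. Fix $t\in A$ such that $F/\FF_q(t)$ is
finite and separable, and let $S_\rho$ be the affinoid $\{|t|\leq\rho\}$.

Fix a power $Q=q^h$ such that $F\FF_Q$ splits $B$ and there is a point
$o:A\to\FF_Q$. We are free to replace $Q$ by a power. Let $\sigma$ be the $Q$-th power
map of $\CC$. It acts on the points of $S^{\rm an}$, and on functions through their
coefficients, so that $(\sigma f)(\sigma a)=f(a)^Q$. On $X$ it denotes the absolute
$Q$-Frobenius. On $X\times S=X\times_{\FF_q}{\rm Spec}\,A$ it acts through the first
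factor, and ${\rm Fr}$ denotes the analogous $q$-Frobenius.

For a nonzero meromorphic function $f$ on $S^{\rm an}$ and an algebraic point $a$, let
$[f](a)\in Y$ be the class of the leading coefficient of $f$ in a local parameter defined
over $\Fb$. Then $[\sigma f](\sigma a)=Q[f](a)$. Two divisors are called congruent,
written $\equiv$, if they differ by a finite sum of algebraic points.

\begin{st}{Lemma 3.1}
If ${\rm div}f\equiv0$, then $f\in\CC^\times\cdot\Fb(S)^\times$. In particular, $[f](a)$
is independent of $a$.
\end{st}

\pf By the Newton polygon, a unit on a punctured disc is meromorphic at the puncture.
Hence $f$ is a rational function on the compactification of $S$ over $\CC$, and its
divisor is defined over $\Fb$.\eop

\sub{3.2}{The universal motive}
We use the following form of the uniformization theory of Drinfeld--Stuhler modules
[LRS, BS, T, Pa], combined with Anderson's description of the period lattice [A], which
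is given for families in [BH].

\begin{st}{Theorem 3.2}
The curve $X$ has a model. On $X\times S$, there is a vector bundle $M$ of rank $4$ with a
right action of $O_B$ and an injective $O_B$-linear map $\tau:{\rm Fr}^*M\to M$, all
defined over $\Fb$, with the following properties.
\begin{itemize}
\item[{\rm(1)}] The cokernel of $\tau$ is a vector bundle on $X\times\{\theta\}$,
isomorphic over $\CC$ to $\cO(-1)^{\oplus2}$.
\item[{\rm(2)}] The $\tau$-invariant sections of $M$ on $\HH\times S^{\rm an}$ form the
module $\Lambda={\rm Hom}_A(O_B,\Omega^1_A)$, where $O_B$ and $\Gamma$ act through left
and right multiplication on $O_B$ respectively. The map $\Lambda\otimes_A\cO\to M$ is an
isomorphism on $\HH\times S_1$.
\end{itemize}
\end{st}

Indeed, for a principal congruence subgroup, $X$ is a component of the moduli curve of
Drinfeld--Stuhler modules with level structure. The pullback of the universal module to
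$\HH$ is $\CC^2/O_B\binom z1$, and $M$ is its motive. The cokernel of $\tau$ is dual to
the Lie algebra, on which $\Gamma$ acts by $(cz+d)^{-1}$. A general $\Gamma$ is reached
by a finite \'etale covering followed by a free quotient, and both descend to $\Fb$.

The order $O_B\otimes\FF_Q$ in $M_2(F\FF_Q)$ is hereditary. Hence its map onto a cyclic
lattice in the simple module splits, and it contains an idempotent $e$ of rank one. Let
$M_j\subset M$ be the image of $\tau^j$, and put
$$
W=(\Lambda\otimes\FF_Q)e,\qquad N=M_1e,\qquad\varphi=\tau^h:\sigma^*N\to N.
$$
Then $W$ is projective of rank $2$ over $A\otimes\FF_Q$, and the characteristic
polynomial of $\gamma\in\Gamma$ on $W$ is its reduced characteristic polynomial. The fiber
$W_\theta$ is the simple module of $B\otimes\Fb$. We fix a $\Gamma$-isomorphism
$W_\theta\cong P_1$ over $\Fb$. Let $V$ be the bundle on $X\times S^{\rm an}$ associated
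with $W$.

\begin{st}{Proposition 3.3}
There is an inclusion $V\subset N$ under which $W$ is fixed by $\varphi$. The quotient
$N/V$ is a direct sum of line bundles $\ell_i$ on $X\times\{\theta_i\}$ $(i\geq1)$, and
$\deg\ell_i=q^i(g-1)$.
\end{st}

\pf Fix $z\in\HH$. Suppose that $\Lambda\otimes\cO\to M$ is not invertible at $(z,a)$,
where $a\neq\theta_i$ for all $i\geq0$. By $\tau$-invariance, it is not invertible at
any $(z,\sigma^{-j}a)$. As $a\notin S_1$, these are infinitely many points of an
affinoid, which is impossible. Applying $\tau^j$, we find that $\Lambda\otimes\cO=M_j$
near $\theta_i$ for $j>i$.

Thus $V\subset N$, and $N/V$ is the sum of the $(M_i/M_{i+1})e$ for $i\geq1$. The bundle
$M_i/M_{i+1}={\rm Fr}^{i*}({\rm Coker}\,\tau)$ has rank $2$ and degree $2q^i(g-1)$. It
is a module over $O_B\otimes_{A,\theta_i}\Fb\cong M_2(\Fb)$, and so is the sum of two
copies of $(M_i/M_{i+1})e$.\eop

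\sub{3.3}{Models}
The group $\Gamma$ acts trivially on $\det W$. Hence $\det N$ is trivial on infinitely
many fibers $X\times\{a\}$, and by the seesaw theorem it is a pullback from $S$. After
choosing rational trivializations over $\Fb$, the map $\det V\to\det N$ is a meromorphic
function $\Pi$ on $S^{\rm an}$. By Proposition 3.3,
$$
{\rm div}\,\Pi\equiv\sum_{i\geq1}(\theta_i),\qquad
\Pi/\sigma\Pi\in\Fb(S)^\times.\eqno(3.1)
$$
For an algebraic point $a\notin\Sigma:=\{\theta_i\mid i\geq1\}$, choose $\varpi_a$ in the
class $[\Pi](a)$. We give $V_a$ the model obtained from $N_a$ by means of
$\varpi_a^{-1/2}$ times the isomorphism $V_a\to N_a$. Then $\det V_a$ has the trivial
model.

From now on, $U$ denotes a representation of $\Gamma$ of finite dimension $u$ over
$\FF_Q$. The associated bundle $\cU$ is trivialized by a finite \'etale covering. So it
has a natural model, and $\sigma^*\cU=\cU$.

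\begin{st}{Lemma 3.4}
\begin{itemize}
\item[{\rm(1)}] We have $[\Pi](o)=0$, and $V_o$ has the natural model attached to $W_o$.
\item[{\rm(2)}] If $a,\sigma a\notin\Sigma$, then $\sigma^*V_a=V_{\sigma a}$ over $\Fb$.
\item[{\rm(3)}] There is a model of $\cO(1)$, and hence of every $\cO(n)$, for which the
evaluation sequence
$$
0\to\cO(-1)\to V_\theta\to\cO(1)\to0
$$
and the isomorphism $\cO(-2)\cong\omega_X$ are defined over $\Fb$.
\end{itemize}
\end{st}

\pf A $\sigma$-linear endomorphism of a finite dimensional $\Fb$-vector space acquires no
new fixed vectors over $\CC$. Applying this to the sections of $N_o$ on a covering which
trivializes $W_o$, we obtain (1). The assertion (2) holds since $\varphi$ is defined over
$\Fb$ and $[\Pi](\sigma a)=Q[\Pi](a)$.

The subbundle $\cO(-1)$ has positive degree, so it is the maximal destabilizing subbundle
of $V_\theta$ and descends to $\Fb$. The induced models of $\cO(-1)$ and $\cO(1)$ are
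dual because $\det V_\theta$ has the trivial model. By (2), $V_\theta$ is a Frobenius
pullback over $\Fb$. Hence its connection, for which $P_1$ is horizontal, is defined over
$\Fb$. The second fundamental form $\cO(-1)\to\cO(1)\otimes\omega_X$ of this connection
is $\pm dz$, which proves (3).\eop

\sect{4. Explicit Riemann--Roch formula}

4.1. {\it Periods}.
For $n\geq0$, the Eichler map $\iota$ of $\cO(n)\otimes\cU$ is a quasi-isomorphism by
Proposition 2.1. Put
$$
\Phi_n(U)=\prod_{\{\gamma\}}\prod_{j=0}^\infty
\det\left(1-U(\gamma)\epsilon_\gamma^{-n-2-2j}\right),
$$
$$
\omega_n(U)=[\det\iota],\qquad x_n(U)=[\Phi_n(U)]-\omega_n(U).
$$
The class $x_n(U)$ is additive in exact sequences of representations.

If $U$ is trivial and $n=2k-2$, then $\Phi_n=F_k(\Gamma)$. By Serre duality, $\iota$
gives a pairing between $H^1(\Gamma,P_{2k-2})$ and $H^0(X,\omega_X^{\otimes k})$, the
counterpart of the contour integrals in [I1, 6.1]. The {\it period} $\Omega_k$ is its
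determinant in bases defined over $\Fb$. By Lemma 3.4 (3), $[\Omega_k]=\omega_{2k-2}$.

For $n=0$, the image of $H^*(\Gamma,U)$ is fixed by Frobenius and so is defined over
$\Fb$. Hence
$$
\omega_0(U)=0,\qquad\Omega_1\sim1.\eqno(4.1)
$$

\sub{4.2}{Deformation over $S$}
For $n,m\geq0$, let $\Phi_{n,m,U}$ be the Fredholm determinant of Proposition 2.1 for the
module $\Sym^mW\otimes U$. It is holomorphic on $S^{\rm an}$ and nonzero at $o$. Composing
the Eichler map with the inclusion $V\subset N$, we obtain over $S^{\rm an}$ a map
$$
\RG(\Gamma,P_n\otimes\Sym^mW\otimes U)\longrightarrow
\RG(X,\cO(n)\otimes\Sym^mN\otimes\cU).\eqno(4.2)
$$
Both sides come from perfect complexes on $S$, of Euler characteristic $-r$, where
$$
r=(n+1)(m+1)u(g-1).
$$
The map (4.2) is a quasi-isomorphism outside a discrete set. After choosing rational
trivializations over $\Fb$, its determinant, with the sign convention of 2.1, is a
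meromorphic function $\Delta_{n,m,U}$. Put
$$
\Delta'_{n,m,U}=\Delta_{n,m,U}\cdot\Pi^{-mr/2},
$$
where $mr/2$ is an integer. If $a\notin\Sigma$ is algebraic and $\Phi_{n,m,U}(a)\neq0$,
then by the definition of the model of $V_a$,
$$
[\Delta'_{n,m,U}](a)=[\det\iota]\ \mbox{ for }\
\cO(n)\otimes\Sym^mV_a\otimes\cU.\eqno(4.3)
$$

\begin{st}{Proposition 4.1}
We have
$$
{\rm div}\left(\Phi_{n,m,U}/\Delta'_{n,m,U}\right)\equiv
u(g-1)\binom{m+2}{3}\sum_{i\geq1}q^i(\theta_i).
$$
\end{st}

\pf The order at a point of the determinant of (4.2) is the alternating sum of the
lengths of the cohomology of its cone, with $H^1$ counted positively. By Proposition 2.1,
the Eichler map contributes the order of $\Phi_{n,m,U}$. The inclusion $V\subset N$
contributes $-\chi(\cO(n)\otimes{\mathcal T}_i\otimes\cU)$ at $\theta_i$, where
${\mathcal T}_i$ is the part of $\Sym^mN/\Sym^mV$ supported over $\theta_i$.

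Let $s$ be a local parameter at $\theta_i$. Locally, $N$ has a basis $e_1,e_2$ such that
$se_1,e_2$ is a basis of $V$. Then the $s^je_1^je_2^{m-j}$ form a basis of $\Sym^mV$. The
kernel of $N_{\theta_i}\to\ell_i$ is $\ell_i^{-1}$. Filtering first by powers of $s$ and
then by $j$, we see that ${\mathcal T}_i$ is a successive extension of the line bundles
$\ell_i^{\otimes(2j-m)}$ $(0\leq j\leq m)$, each occurring $j$ times. By the
Riemann--Roch theorem,
\begin{align*}
\chi(\cO(n)\otimes{\mathcal T}_i\otimes\cU)
&=u(g-1)\sum_{j=0}^mj\left((2j-m)q^i-(n+1)\right)\\
&=u(g-1)\binom{m+2}{3}q^i-\frac{mr}{2}.
\end{align*}
By (3.1), the power of $\Pi$ cancels the last term.\eop

Let $G_X$ be the constant multiple of $\Phi_{0,1,1}/\Delta'_{0,1,1}$ with $[G_X](o)=0$.
Applying Lemma 3.1 to $G_X/(\sigma G_X)^Q$, we have
$$
{\rm div}\,G_X\equiv(g-1)\sum_{i\geq1}q^i(\theta_i),\qquad
G_X/(\sigma G_X)^Q\in\Fb(S)^\times.\eqno(4.4)
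$$
Therefore, $[G_X](\sigma a)=Q^2[G_X](a)$. In particular, $[G_X]$ vanishes at every point
with values in $\overline{\FF}_q$. We define $G$, up to $\Fb^\times$, by
$$
(g-1)[G]=[G_X](\theta).
$$
By Lemma 3.1 and (4.4), $[G]$ depends only on $(F,\infty)$. If $A=\FF_q[t]$ and we
identify the point $\theta$ with the value of $t$, then the entire function
$\prod_{i\geq1}(1-t/\theta^{q^i})^{q^i}$ has divisor $\sum q^i(\theta_i)$ and value $1$
at $t=0$. This gives the expression of $G$ in Theorem 1.1.

\begin{st}{Proposition 4.2}
We have
\begin{align*}
x_{n+1}(U)+x_{n-1}(U)&=x_n(U\otimes W_o)+u(g-1)[G]&&(n\geq1),\\
x_{Q(n+1)-1}(U)&=Q\,x_n(U\otimes\Sym^{Q-1}W_o)+u(g-1)\frac{Q^2-1}{6}[G]&&(n\geq0).
\end{align*}
\end{st}

\pf Proposition 4.1, Lemma 3.1 and (4.3) at $o$ give, for every algebraic point $a$,
$$
[\Phi_{n,m,U}/\Delta'_{n,m,U}](a)
=x_n(U\otimes\Sym^mW_o)+u\binom{m+2}{3}[G_X](a).\eqno(4.5)
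$$

First, take $m=1$ and $a=\theta$. The eigenvalues of $\gamma$ on $W_\theta$ are
$\epsilon_\gamma^{\pm1}$, and hence
$\Phi_{n,1,U}(\theta)=\Phi_{n+1}(U)\Phi_{n-1}(U)$. The Eichler maps are compatible with
the exact sequences
$$
0\to P_{n-1}\to P_n\otimes P_1\to P_{n+1}\to0,
$$
$$
0\to\cO(n-1)\to\cO(n)\otimes V_\theta\to\cO(n+1)\to0,
$$
which are defined over $\Fb$. Hence
$[\Delta'_{n,1,U}](\theta)=\omega_{n+1}(U)+\omega_{n-1}(U)$, and the first formula
follows.

Second, take $m=Q-1$ and $a=\sigma^{-1}\theta$, and put $n'=Q(n+1)-1$. The eigenvalues of
$\gamma$ on $W_a$ are $\epsilon_\gamma^{\pm1/Q}$. By Proposition 2.1 (2),
$$
\Phi_{n,Q-1,U}(a)^Q=\prod_{\{\gamma\}}\prod_{j=0}^{\infty}\prod_{l=0}^{Q-1}
\det\left(1-U(\gamma)\epsilon_\gamma^{-n'-2-2(l+Qj)}\right)=\Phi_{n'}(U).
$$
By Lemma 3.4, the evaluation map
$$
\sigma^*(\cO(n)\otimes\Sym^{Q-1}V_a\otimes\cU)
=\cO(Qn)\otimes\Sym^{Q-1}V_\theta\otimes\cU\longrightarrow\cO(n')\otimes\cU
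$$
is defined over $\Fb$. Hence so is its adjoint
$$
\cO(n)\otimes\Sym^{Q-1}V_a\otimes\cU\longrightarrow\sigma_*(\cO(n')\otimes\cU).
$$
The adjoint is an isomorphism, because $1,z,\dots,z^{Q-1}$ is a local basis of $\cO$ over
the $Q$-th powers. On $\PP^1$, it gives a $\sigma$-linear bijection
$P_n\otimes\Sym^{Q-1}W_a\otimes U\to P_{n'}\otimes U$ over $\Fb$. Thus the two Eichler
maps are identified $\sigma$-linearly, and $\omega_{n'}(U)=Q[\Delta'_{n,Q-1,U}](a)$. We
multiply (4.5) by $Q$. Since $[G_X](a)=Q^{-2}(g-1)[G]$ and
$\binom{Q+1}{3}=Q(Q^2-1)/6$, we obtain the second formula.\eop

\sub{4.3}{The formula}

\begin{st}{Theorem 4.3}
For all $n\geq0$ and all $U$,
$$
[\Phi_n(U)]=\omega_n(U)+u(g-1)\,\frac{3(n+1)^2-1}{6}\,[G].
$$
\end{st}

\pf The last term, regarded as a function of $n$ and $U$, satisfies both formulas of
Proposition 4.2. Let $y_n(U)$ be its difference from $x_n(U)$. Then
$$
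y_{n+1}(U)+y_{n-1}(U)=y_n(U\otimes W_o),\qquad
y_{Q(n+1)-1}(U)=Q\,y_n(U\otimes\Sym^{Q-1}W_o).
$$
To prove that $y_n=0$, we may compose it with a linear form $Y\to\mathbb Q$.

Take a finite quotient $\overline\Gamma$ of $\Gamma$ through which $U$ and $W_o$ factor.
Then $y_n$ is a linear form on the complexified Grothendieck ring of
$\FF_Q[\overline\Gamma]$-modules. By Brauer characters, this ring is a product of copies
of $\mathbb C$, and each projection is evaluation at a $p$-regular element. Let $\eta$ be
a primitive idempotent, and let $\zeta^{\pm1}$ be the Brauer lifts of the eigenvalues on
$W_o$ of the corresponding element. Then $\zeta^Q=\zeta^{\pm1}$, and the numbers
$y_n=y_n(\eta)$ satisfy
$$
y_{n+1}+y_{n-1}=(\zeta+\zeta^{-1})y_n,\qquad
y_{Q^j(n+1)-1}=(Q\beta)^jy_n,
$$
where $\beta=\zeta^{Q-1}+\zeta^{Q-3}+\cdots+\zeta^{1-Q}$. If $\zeta\neq\pm1$, then the
first relation shows that $y_n$ is bounded, and $\beta=\pm1$. If $\zeta=\pm1$, then it
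shows that $y_n=O(n)$, and $\beta=\pm Q$. In both cases, letting $j\to\infty$ in the
second relation gives $y_n=0$.\eop

Taking $n=2k-2$ and using (4.1), we obtain Theorem 1.1:

\begin{st}{Corollary 4.4}
We have $c(\Gamma)\sim F_1(\Gamma)\sim G^{(g-1)/3}$, and for all $k\geq1$,
$$
F_k(\Gamma)\sim\Omega_k\cdot c(\Gamma)^{d_k},\qquad
Z_\Gamma(k)\sim\frac{\Omega_{k+1}}{\Omega_k}\cdot G^{4k(g-1)}.
$$
\end{st}

\sect{5. Transcendence of Ruelle zeta values}

5.1. {\it Frobenius equation for periods}.
Let $\mathcal P$ be the multiplicative group of quotients $f_1/f_2$, where the $f_i$ are
nonzero holomorphic functions on $S^{\rm an}$ with $f_i/\sigma f_i\in\Fb(S)$. It contains
$\Fb(S)^\times$, and by (3.1) it contains $\Pi$.

\begin{st}{Proposition 5.1}
For all $n\geq0$ and all $U$, there is $f\in\mathcal P$ with $\omega_n(U)=[f](\theta)$.
\end{st}

\pf By (4.1), we may assume $n\geq1$. Take $j$ with $Q^j\geq n$, and put
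$a=\sigma^{-j}\theta$ and $f=\Delta'_{0,n,U}$. By Lemma 3.4, Frobenius pullback followed
by evaluation is a $\sigma^j$-linear map
$$
\Sym^nV_a\otimes\cU\longrightarrow\cO(n)\otimes\cU
$$
defined over $\Fb$. It comes from the bijection $\Sym^nW_a\otimes U\to P_n\otimes U$. The
Eichler maps of both bundles are quasi-isomorphisms by Proposition 2.1 (2). Hence the
above map is bijective on cohomology, and (4.3) gives
$$
\omega_n(U)=Q^j[f](a)=[\sigma^jf](\theta).
$$

Since $H^0(X,\cO(n)\otimes\cU)=0$, the two complexes defining $\Delta_{0,n,U}$ have no
$H^0$ at $a$. Thus outside finitely many algebraic points, $\Delta_{0,n,U}$ is the
determinant of a map of vector bundles, and so has no poles there. This map sends the
generating submodule $H^1(\Gamma,\Sym^nW\otimes U)$ to $\varphi$-fixed sections. Hence in
suitable bases over $\Fb(S)$, its matrix $\Psi$ satisfies $\Psi=J\cdot\sigma\Psi$, where
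$J$ has entries in $\Fb(S)$. Therefore, $\Delta_{0,n,U}$ and $f$ belong to $\mathcal P$,
and $[\sigma^jf](\theta)=[f](\theta)$.\eop

\sub{5.2}{Independence of $G$ from periods}

\begin{st}{Proposition 5.2}
If $f\in\mathcal P$ and $\nu$ is a nonzero integer, then
$[f](\theta)+\nu[G_X](\theta)\neq0$.
\end{st}

\pf Put $\Theta=G_X^\nu$ and $\mu=\nu(g-1)$, and assume that $[f\Theta](\theta)=0$. We
may multiply $f$ and $\Theta$ by elements of $\Fb(S)^\times$.

{\it Step 1: infinite products.}
The zeros and poles of $f$ are algebraic. Otherwise, the infinitely many points
$\sigma^{-j}a$ attached to a non-algebraic zero or pole $a$ would all be zeros or poles,
and they lie in one affinoid. The zeros and poles of $\Theta$ are algebraic by (4.4).

Fix $\rho>|t(\theta)|$. If a holomorphic function on $S_\rho$ has only algebraic zeros,
then the ideal of $\Fb[S]$ defined by these zeros is dense in the ideal which the function
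generates in $\cO(S_\rho)$. Hence after multiplying by rational functions, we may assume
that $|f-1|<1$ and $|\Theta-1|<1$ on $S_\rho$. Put $r_1=f/\sigma f$ and
$r_2=\Theta/(\sigma\Theta)^Q$, which belong to $\Fb(S)$. Then uniformly on $S_\rho$,
$$
f=\prod_{j\geq0}\sigma^jr_1,\qquad\Theta=\prod_{j\geq0}(\sigma^jr_2)^{Q^j}.\eqno(5.1)
$$
Write ${\rm div}\,\Theta=\mu\sum_{i\geq1}q^i(\theta_i)+{\mathcal D}$ with $\mathcal D$
finite. No $\sigma^j\mathcal D$ $(j\geq0)$ contains $\theta$, because $\sigma^j\Theta$ is
a unit there.

Write $r_1,r_2$ as quotients of elements $b=\sum_lc_la_l$, where $c_l\in\Fb^\times$ and
the $a_l\in A$ are linearly independent over $\FF_q$. We replace $f,\Theta$ by
$\sigma^jf,(\sigma^j\Theta)^{Q^j}$ for a large $j$. We may then assume that
$(\sigma^jb)(\theta)\neq0$ for all $j\geq0$, and that the $c_l$ and the points of
$\mathcal D$ are defined over a finite separable extension $K$ of $F$. Let $K_v$ be the
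closure of $K$ in $\CC$. By (5.1), $f(\theta)$ and $\Theta(\theta)$ lie in $K_v$. As
$K_v/K$ is separable, we may enlarge $K$ inside $K_v$ so that
$x=f(\theta)\Theta(\theta)\in K$.

{\it Step 2: the Taylor coefficients of $f$.}
Let $T:K_v\to K_v[[\xi]]$ be the homomorphism given by the Hasse derivatives with respect
to $t$, so that $T(t)=t+\xi$. It is coefficientwise continuous and maps $K$ into
$K[[\xi]]$. Its restriction $\theta_\xi$ to $A$ parametrizes the formal neighborhood of
$\theta$ by $\xi=t-t(\theta)$. For a function $\psi$ with $\psi(\theta)\in K_v^\times$,
put
$$
{\bf E}(\psi)=\psi(\theta_\xi)/\psi(\theta),\qquad
{\bf E}'(\psi)=T(\psi(\theta))/\psi(\theta).
$$
The coefficients of $\sigma^jr_1$ are $Q^j$-th powers, and hence ${\bf E}(\sigma^jr_1)$
and ${\bf E}'(\sigma^jr_1)$ agree modulo $\xi^{Q^j}$. Therefore, (5.1) gives for every
$i\geq0$,
$$
{\bf E}(f)=\frac{T(x)}{x}\prod_{j<i}
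\frac{{\bf E}(\sigma^jr_1)}{{\bf E}'(\sigma^jr_1)\,{\bf E}'(\sigma^jr_2)^{Q^j}}
\quad\mbox{modulo }\xi^{Q^i}.\eqno(5.2)
$$
In particular, ${\bf E}(f)\in K[[\xi]]$.

Define the {\it size} of a series $1+\sum_{n\geq1}\alpha_n\xi^n\in K[[\xi]]$ as
$$
\sum_w\deg(w)\cdot\sup_{n\geq1}\frac{\max(0,-{\rm ord}_w\alpha_n)}{n},
$$
where $w$ runs over the places of $K$. The size is subadditive under products, and does
not increase under positive or negative powers. By Eisenstein's theorem on algebraic power
series, $T(y)/y$ has finite size for $y\in K^\times$. For $b$ as in Step 1, the elements
$\lambda_l=c_l^{Q^j}a_l/(\sigma^jb)(\theta)$ of $K$ have height $O(Q^j)$, and
$$
{\bf E}(\sigma^jb)=\sum_l\lambda_l\frac{T(a_l)}{a_l},\qquad
{\bf E}'(\sigma^jb)=\sum_l\lambda_l\left(\frac{T(c_l)}{c_l}\right)^{Q^j}
\frac{T(a_l)}{a_l}.
$$
These series therefore have size $O(Q^j)$, and the right hand side of (5.2) has size
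$O(Q^i)$. It follows that the vector of the first $n$ coefficients of ${\bf E}(f)$ has
logarithmic height $O(n^2)$.

{\it Step 3: $f$ is rational.}
Write $f=f_1/f_2$ as in 5.1, and let $M_i(R)$ be the logarithm of the supremum of $|f_i|$
on $S_R$, which is attained on $|t|=R$. The Frobenius equation gives
$M_i(R)\leq QM_i(R^{1/Q})+O(\log R)$ for large $R$. Hence
$$
M_i(R)=O(\log R\cdot\log\log R).
$$
Choose a rational function $\psi$ on the compactification of $S$ which vanishes at all
points at infinity and whose only pole is $\theta$, of order $d$. There is $\kappa>0$
such that $|\psi|\leq R^{-\kappa}$ on $|t|=R$ for large $R$. Fix an integer
$L>2d/\kappa$.

For large $n$, Cramer's rule gives a nonzero polynomial $P$ over $K$, of bidegree at most
$(n,L)$ and with coefficient vector of affine height $O(n^3)$, such that
$P(\xi,{\bf E}(f))$ is divisible by $\xi^{Ln}$. Suppose that this series is nonzero, with
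leading term $\alpha\xi^m$, where $m\geq Ln$. By Step 2, $\alpha\in K^\times$ has height
$O(m^3)$, and hence $\log|\alpha|\geq-O(m^3)$. On the other hand, the function
$$
\left(f_2^L\cdot P\left(t-t(\theta),\ f/f(\theta)\right)\right)^d\cdot
\psi^{m+L\,{\rm ord}_\theta f_2}
$$
is holomorphic on $S^{\rm an}$. The maximum principle on $S_R$, applied to its value at
$\theta$, gives
$$
d\log|\alpha|\leq O(m^3)+(dn-\kappa m)\log R+O(\log R\cdot\log\log R).
$$
Here $dn-\kappa m\leq-\kappa m/2$. Take $\log\log R=\delta m$ with a small fixed
$\delta>0$. Then the right hand side is at most $-e^{\delta m}$ for large $n$, which is a
contradiction.

Thus $f$ is algebraic over $\CC(t)$, and has finitely many zeros and poles. By Lemma 3.1,
it is a constant times an element of $\Fb(S)$. The constant is algebraic since
$f/\sigma f\in\Fb(S)$. Hence $\Theta(\theta)$ is algebraic, and after enlarging $K$
inside $K_v$, we have $\Theta(\theta)\in K$.

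{\it Step 4: the divisor of $\Theta(\theta)$.}
By (5.1), the element
$$
\Theta(\theta)\Big/\prod_{j<i}(\sigma^jr_2)(\theta)^{Q^j}
$$
of $K$ is a $Q^i$-th power in $K_v$, and hence in $K$. Therefore, for every place $w$ of
$K$,
$$
{\rm ord}_w\Theta(\theta)=\sum_{j\geq0}Q^j\,{\rm ord}_w(\sigma^jr_2)(\theta)
\quad\mbox{in }{\mathbb Z}_p.\eqno(5.3)
$$
Let $(\ \cdot\ )_w$ be the intersection number on ${\rm Spec}(A\otimes O_w)$. All but
finitely many $w$ have the following properties: $w$ is unramified over a prime
$\mathfrak p$ of $A$, all the $c_l$ are units at $w$, and
$(\theta\cdot{\mathcal D})_w=0$. For such $w$ and all $j$, the divisor of $\sigma^jr_2$
has no vertical part, so that
${\rm ord}_w(\sigma^jr_2)(\theta)=(\theta\cdot\sigma^j{\rm div}\,r_2)_w$. Since
$$
{\rm div}\,r_2=\mu\sum_{i=1}^hq^i(\theta_i)+{\mathcal D}-Q\,\sigma{\mathcal D},
$$
the sum (5.3) telescopes to $\mu\sum_{i\geq1}q^i(\theta\cdot\theta_i)_w$. The number
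$$
(\theta\cdot\theta_i)_w=\min_{a\in A}{\rm ord}_w\left(a-a^{q^i}\right)
$$
is $1$ if $\deg\mathfrak p$ divides $i$, and is $0$ otherwise. Hence
$$
{\rm ord}_w\Theta(\theta)=\mu\,\frac{N\mathfrak p}{1-N\mathfrak p}\neq0
$$
for almost all $w$. This is impossible for an element of $K^\times$.\eop

\sub{5.3}{Transcendence}

\begin{st}{Theorem 5.3}
Let $\Gamma$ be an arithmetic Schottky group, and let $U$ be a nonzero finite dimensional
representation of $\Gamma$ over $\overline{\FF}_q$. Then $\Phi_n(U)$ for $n\geq0$, and
$L_\Gamma(k,U)$ for $k\geq1$, are transcendental over $F$. In particular, so are $G$,
$c(\Gamma)$, $F_k(\Gamma)$ and $Z_\Gamma(k)$.
\end{st}

\pf Enlarge $Q$ so that $U$ is defined over $\FF_Q$. Since
$L_\Gamma(k,U)=\Phi_{2k}(U)/\Phi_{2k-2}(U)$, Theorem 4.3 gives
\begin{align*}
6[\Phi_n(U)]&=6\,\omega_n(U)+u\left(3(n+1)^2-1\right)[G_X](\theta),\\
[L_\Gamma(k,U)]&=\omega_{2k}(U)-\omega_{2k-2}(U)+4ku\,[G_X](\theta).
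\end{align*}
By Propositions 5.1 and 5.2, both right hand sides are nonzero in $Y$. The last assertion
follows from the case of the trivial representation and Corollary 4.4.\eop

\sect{References}

\begin{itemize}
\item[{[Am]}] S. A. Amitsur, On the characteristic polynomial of a sum of matrices,
{\it Linear and Multilinear Algebra} {\bf 8} (1980), 177--182.
\item[{[A]}] G. W. Anderson, $t$-motives, {\it Duke Math. J.} {\bf 53} (1986), 457--502.
\item[{[BDGP]}] K. Barr\'e-Sirieix, G. Diaz, F. Gramain and G. Philibert, Une preuve de
la conjecture de Mahler--Manin, {\it Invent. Math.} {\bf 124} (1996), 1--9.
\item[{[BS]}] A. Blum and U. Stuhler, Drinfeld modules and elliptic sheaves, in
{\it Vector bundles on curves: new directions, Lecture Notes in Math.} Vol. 1649,
Springer, 1997.
\item[{[B]}] G. B\"ockle, An Eichler--Shimura isomorphism over function fields between
Drinfeld modular forms and cohomology classes of crystals, preprint (2002).
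\item[{[BH]}] G. B\"ockle and U. Hartl, Uniformizable families of $t$-motives,
{\it Trans. Amer. Math. Soc.} {\bf 359} (2007), 3933--3972.
\item[{[C]}] R. Coleman, $p$-adic Banach spaces and families of modular forms,
{\it Invent. Math.} {\bf 127} (1997), 417--479.
\item[{[Dw]}] B. Dwork, On the rationality of the zeta function of an algebraic variety,
{\it Amer. J. Math.} {\bf 82} (1960), 631--648.
\item[{[Fr]}] G. Freixas i Montplet, An arithmetic Riemann--Roch theorem for pointed
stable curves, {\it Ann. Scient. \'Ec. Norm. Sup.} {\bf 42} (2009), 335--369.
\item[{[GP]}] L. Gerritzen and M. van der Put, {\it Schottky groups and Mumford curves,
Lecture Notes in Math.} Vol. 817, Springer, 1980.
\item[{[I1]}] T. Ichikawa, Riemann--Roch isomorphism, Chern--Simons invariant and
Liouville action, arXiv preprint (2014).
\item[{[I2]}] T. Ichikawa, An explicit formula of the normalized Mumford form,
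arXiv:1812.08331.
\item[{[K]}] U. K\"uhn, Generalized arithmetic intersection numbers,
{\it J. Reine Angew. Math.} {\bf 534} (2001), 209--236.
\item[{[LRS]}] G. Laumon, M. Rapoport and U. Stuhler, $\mathcal D$-elliptic sheaves and
the Langlands correspondence, {\it Invent. Math.} {\bf 113} (1993), 217--338.
\item[{[MT]}] A. McIntyre and L. Takhtajan, Holomorphic factorization of determinants of
Laplacians on Riemann surfaces and a higher genus generalization of Kronecker's first
limit formula, {\it GAFA} {\bf 16} (2006), 1291--1323.
\item[{[Pa]}] M. Papikian, Drinfeld--Stuhler modules, arXiv:1701.00738.
\item[{[Pe]}] F. Pellarin, Values of certain $L$-series in positive characteristic,
{\it Ann. Math.} {\bf 176} (2012), 2055--2093.
\item[{[PR]}] R. Pink and D. R\"ossler, On the Adams--Riemann--Roch theorem in positive
characteristic, {\it Math. Z.} {\bf 270} (2012), 1067--1076.
\item[{[R]}] D. Ruelle, Zeta-functions for expanding maps and Anosov flows,
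{\it Invent. Math.} {\bf 34} (1976), 231--242.
\item[{[S]}] J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach
$p$-adiques, {\it Publ. Math. IHES} {\bf 12} (1962), 69--85.
\item[{[dS]}] E. de Shalit, Eichler cohomology and periods of modular forms on $p$-adic
Schottky groups, {\it J. Reine Angew. Math.} {\bf 400} (1989), 3--31.
\item[{[T]}] L. Taelman, $D$-elliptic sheaves and uniformisation, arXiv:math/0512170.
\item[{[V]}] J. F. Voloch, Transcendence of elliptic modular functions in characteristic
$p$, {\it J. Number Theory} {\bf 58} (1996), 55--59.
\item[{[Z]}] P. G. Zograf, Liouville action on moduli spaces and uniformization of
degenerate Riemann surfaces, {\it Leningrad Math. J.} {\bf 1} (1990), 941--965.
\end{itemize}

\end{document}
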